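\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplication operators on $L^{p}$ modulo operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $p\neq2$. For every Banach operator ideal, we determine which multiplication operators on $L^p$ become diagonal with respect to an unconditional basis after a perturbation from the closure of the finite rank operators in the ideal. For nuclear and $r$-summing perturbations, the condition is that the measure be carried by a null set of a suitable Hausdorff measure. In particular, Voiculescu's Hilbert--Schmidt theorem for normal operators does not extend to $L^p$. We also classify multiplication operators of arbitrary multiplicity up to similarity modulo compact operators. These results solve two problems of Boedihardjo.
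\end{abstract}
\maketitle

\section{Introduction}
For a compactly supported finite measure $\mu$ on $\C$, let $M_\mu$ be multiplication by $z$ on $L^p(\mu)$. When $p=2$, Berg's theorem \cite{Berg} gives $M_\mu=D+K$ with $D$ diagonal and $K$ compact. Voiculescu \cite{Voiculescu} proved that $K$ can be taken to be Hilbert--Schmidt. In fact any normed ideal that is not contained in the Lorentz ideal $\mathcal{C}_{2,1}$ will do \cite{BV}.

Boedihardjo \cite[Theorem 1.1]{Boedihardjo} extended Berg's theorem to $1<p<\infty$. There $K$ is compact and of small norm, and $D$ is diagonal with respect to an unconditional basis whose constant depends only on $p$. He showed that $K$ can be taken to be $1$-summing if $\mu$ lives on the real line \cite[Theorem 2.3]{Boedihardjo}, and asked whether this is possible for planar Lebesgue measure \cite[Problem 2]{Boedihardjo}. In this paper we find a necessary and sufficient condition that applies to every measure and every Banach operator ideal.

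We treat tuples and arbitrary multiplicity at the same time. A {\it symbol} is a bounded Borel map $\phi=(\phi_1,\ldots,\phi_d)$ from a standard Borel space $\Omega$, with a finite measure $\nu$, into $\C^d$. Its distribution is $\mu_\phi=\nu\circ\phi^{-1}$, and $M_\phi$ is the $d$-tuple of multiplications by $\phi_1,\ldots,\phi_d$ on $L^p(\Omega)$.

By an {\it ideal} $\J$ we mean a Banach operator ideal or, more generally, a quasi-Banach operator ideal that satisfies (\ref{diagonal}) below. Let $\J_0$ be the closure of the finite rank operators in $\J$. For a scalar sequence $a$, let $\Delta_a$ be the diagonal operator on $l^p$ with entries $a$, and put $\|a\|_{\J,p}=\|\Delta_a\|_\J$. Call a measure $\mu$ on $\C^d$ {\it $(\J,p)$-singular} if for every $\epsilon>0$ there are Borel sets $S_1,\ldots,S_m$ such that
\[\mu\big(\C^d\setminus(S_1\cup\ldots\cup S_m)\big)<\epsilon\quad\text{and}\quad\|(\diam S_1,\ldots,\diam S_m)\|_{\J,p}<\epsilon.\]
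This condition is the answer to the diagonalization problem.

\begin{theorem}\label{main1}
Let $1<p<\infty$, $p\neq2$. For an ideal $\J$ and a symbol $\phi$, the following are equivalent.
\begin{enumerate}[(i)]
\item $M_\phi=D+K$, where $D$ is diagonal with respect to an unconditional basis for $L^p(\Omega)$ and $K\in\J_0$.
\item There is a $\kappa$ such that for every $\epsilon>0$ we have $M_\phi=D+K$, where $D$ is diagonal with respect to a $\kappa$-unconditional basis, $K$ is compact and $\|K\|_\J<\epsilon$.
\item Statement (ii) holds with $K\in\J_0$ and with $\kappa=C(p)$, a constant that depends only on $p$.
\item $\mu_\phi$ is $(\J,p)$-singular.
\end{enumerate}
\end{theorem}

For the ideal of compact operators, (iv) always holds, and we recover \cite[Theorem 1.1]{Boedihardjo}. For the usual substitutes for the Schatten classes, (iv) is a condition on Hausdorff measure.

\begin{corollary}\label{hausdorff}
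Let $1<p<\infty$, $p\neq2$, and $\frac1p+\frac1q=1$. Let $\J$ and $s$ be one of the following.
\begin{enumerate}[(a)]
\item The $r$-summing operators, $1\le r<\infty$, with $s=2$ if $p<2$, and $s=\min\{p,\max\{q,r\}\}$ if $p>2$.
\item The nuclear operators, with $s=1$.
\item The operators whose approximation numbers are in $l^s$, $1\le s<\infty$.
\end{enumerate}
Then $M_\phi=D+K$ for some $K\in\J$ and some $D$ that is diagonal with respect to an unconditional basis if and only if $\mu_\phi$ is carried by a set of $s$-dimensional Hausdorff measure zero. In that case Theorem \ref{main1}(iii) holds.
\end{corollary}

Thus, for Lebesgue measure on a square and $p\neq2$, an $r$-summing perturbation exists exactly when $p>2$ and $r>2$. So \cite[Problem 2]{Boedihardjo} has a negative answer for every $p\neq2$. For $p=2$, the $r$-summing operators are the Hilbert--Schmidt operators, and Voiculescu's theorem shows that the corollary fails. See also \cite{Xia} for the relation between Hausdorff measure and diagonalization on Hilbert space.

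We can also name all the ideals that may replace the compact operators in \cite[Theorem 1.1]{Boedihardjo}. Here no approximation by finite rank operators is assumed.

\begin{theorem}\label{plane}
Let $1<p<\infty$, $p\neq2$. For an ideal $\J$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every compactly supported finite measure $\mu$ on $\C$, the operator $M_\mu$ satisfies Theorem \ref{main1}(iii).
\item For Lebesgue measure $\mu$ on the unit square, $M_\mu=D+K$, where $K\in\J$ and $D$ is diagonal with respect to an unconditional basis.
\item $\J$ contains a diagonal operator on $l^p$ whose entries are not square summable.
\end{enumerate}
\end{theorem}

The last result concerns classification. For $p\neq2$, \cite[Theorem 1.2]{Boedihardjo} classifies the operators $M_\mu$ up to similarity modulo compact operators, and \cite[Problem 1]{Boedihardjo} asks whether $M_\mu\oplus M_\mu$ is similar to a compact perturbation of $M_\mu$ when $\mu$ is Lebesgue measure on $[0,1]$.

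Let $\Omega'$ be the nonatomic part of $\Omega$ and let $\mu'_\phi$ be the distribution of $\phi|_{\Omega'}$. Disintegrate $\nu|_{\Omega'}=\int\nu_z\,d\mu'_\phi(z)$ over the fibers of $\phi$. The {\it multiplicity} $m_\phi(z)\in\{1,2,\ldots,\aleph_0,\mathfrak c\}$ is the number of atoms of $\nu_z$ if $\nu_z$ is purely atomic, and is $\mathfrak c$ otherwise. The {\it essential spectrum} $\sigma_e(\phi)$ is the set of $\lambda\in\C^d$ such that $L^p(\phi^{-1}(U))$ is infinite dimensional for every open $U\ni\lambda$.

\begin{theorem}\label{main2}
Let $1<p<\infty$, $p\neq2$. Let $\phi:\Omega\to\C^d$ and $\psi:\Lambda\to\C^d$ be symbols, with $L^p(\Omega)$ and $L^p(\Lambda)$ infinite dimensional. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an isomorphism $T:L^p(\Omega)\to L^p(\Lambda)$ such that $M_\psi-TM_\phi T^{-1}$ is compact.
\item $\sigma_e(\phi)=\sigma_e(\psi)$, the measures $\mu'_\phi$ and $\mu'_\psi$ are equivalent, and there is a positive integer $N$ such that, as cardinals,
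\[m_\phi\le Nm_\psi\quad\text{and}\quad m_\psi\le Nm_\phi\qquad\mu'_\phi\text{-almost everywhere.}\]
\end{enumerate}
\end{theorem}

So \cite[Problem 1]{Boedihardjo} has a positive answer. On the other hand, for the same $\mu$, the $l^p$-sum of infinitely many copies of $M_\mu$ is not similar to a compact perturbation of $M_\mu$. When $p=2$, the essential spectrum is the only invariant.

Section 2 contains the proof of Theorem \ref{main1}. The basis is obtained from Pe{\l}czy\'nski's decomposition method \cite{Pelczynski}, carried out modulo $\J$. For the converse, we attach a ball to each basis vector and show that these balls cover almost every point infinitely often; this is where $p\neq2$ is essential. Corollary \ref{hausdorff} and Theorem \ref{plane} are proved in Section 3 and Theorem \ref{main2} in Section 4. Section 5 lists two questions that we leave open.

The following conventions are used throughout. We have $1<p<\infty$, $\frac1p+\frac1q=1$ and $\langle f,g\rangle=\int fg$. The norm on $\C^d$ is $|z|=\max_i|z_i|$. The average of $f$ over $S$ is $\av_Sf$. Direct sums are $l^p$-sums. Constants may change from line to line, and $\asymp$ denotes an inequality in both directions up to constants. A basis is {\it $\kappa$-unconditional} if every diagonal operator with entries of modulus at most $1$ has norm at most $\kappa$.

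Tuples are added, and multiplied by single operators, coordinatewise. A tuple belongs to a class of operators if each coordinate does, and its norm is the largest norm of a coordinate. If $X$ and $Y$ carry tuples $T_X$ and $T_Y$, then for $V:X\to Y$ we write $\partial V=T_YV-VT_X$. We have
\begin{equation}\label{leibniz}
\partial(UV)=(\partial U)V+U\,\partial V,\qquad\partial(V^{-1})=-V^{-1}(\partial V)V^{-1}.
\end{equation}

For operator ideals we refer to \cite{Pietsch}. After passing to an equivalent quasinorm, we assume that $\|\cdot\|_\J^\gamma$ is subadditive for some $0<\gamma\le1$. The condition we require of an ideal is that for each $p$ there be a constant $C$ with
\begin{equation}\label{diagonal}
\|(T_{11},\ldots,T_{mm})\|_{\J,p}\le C\|T\|_\J,\qquad m\geq1,\quad T:l^p_m\to l^p_m.
\end{equation}
Every Banach operator ideal satisfies this with $C=1$, since the diagonal of $T$ is the average of $\Delta_\theta T\Delta_\theta$ over $\theta\in\{\pm1\}^m$. The dual ideal $\J'$, defined by $\|T\|_{\J'}=\|T^*\|_\J$, is again an ideal, and $\|a\|_{\J',q}=\|a\|_{\J,p}$.

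\section{Proof of Theorem \ref{main1}}
Let $E_1,E_2,\ldots$ be the conditional expectations of an increasing sequence of $\sigma$-algebras and let $E_0=0$. The inequalities of Burkholder \cite{Burkholder} and Stein \cite[Chapter IV]{Stein} state that, with constants depending only on $p$,
\begin{gather}
\Big\|\Big(\sum|E_kf-E_{k-1}f|^2\Big)^{1/2}\Big\|_p\asymp\sup_k\|E_kf\|_p,\label{burkholder}\\
\Big\|\Big(\sum|E_kf_k|^2\Big)^{1/2}\Big\|_p\le C(p)\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|_p.\label{stein}
\end{gather}

\begin{lemma}\label{nested}
Let $S_1,S_2,\ldots$ be sets of positive measure, any two of which are nested or disjoint. Then
\[\Big\|\Big(\sum|\av_{S_n}f_n|^21_{S_n}\Big)^{1/2}\Big\|_p\le C(p)\Big\|\Big(\sum|f_n|^2\Big)^{1/2}\Big\|_p.\]
\end{lemma}
\begin{proof}
It suffices to consider finitely many sets. Order them so that each set precedes its proper subsets. Then $S_n$ is an atom of the algebra generated by $S_1,\ldots,S_n$, and (\ref{stein}) applies.
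\end{proof}

\begin{lemma}\label{chain}
Let $\Omega$ be nonatomic, $\nu(A)>0$ and $\delta_A=\diam\phi(A)$. There are $\lambda_A\in\C^d$ and sets $A=A^0\supset A^1\supset\ldots$ such that $\nu(A^j)=2^{-j}\nu(A)$ and
\[|\phi-\lambda_A|\le3\cdot2^{-j/(2d)}\delta_A\quad\text{on }A^j.\]
\end{lemma}
\begin{proof}
Enclose $\phi(A)$ in a closed cube $Q_0\subset\mathbb R^{2d}$ of side $\delta_A$. Given a box $Q_j\supset\phi(A^j)$, bisect it, using the $2d$ coordinate directions in cyclic order. One closed half $Q_{j+1}$ satisfies $\nu(A^j\cap\phi^{-1}(Q_{j+1}))\ge\nu(A^j)/2$. Let $A^{j+1}$ be a subset of this intersection of measure $\nu(A^j)/2$. Take $\lambda_A\in\bigcap Q_j$. The sides of $Q_j$ are at most $2\cdot2^{-j/(2d)}\delta_A$, which gives the estimate.
\end{proof}

\begin{lemma}\label{absorb}
Let $L:W\to X$ and $R:X\to W$ satisfy $RL=I$, and let $\Sigma:W\oplus Z\to W$ be an isomorphism. Then
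\[U(f,g)=(I-LR)f+L\Sigma(Rf,g)\]
is an isomorphism from $X\oplus Z$ onto $X$. Its inverse is $h\mapsto((I-LR)h+Lw,g)$, where $(w,g)=\Sigma^{-1}Rh$.
\end{lemma}
\begin{proof}
Compose the two maps in both orders, using $R(I-LR)=0$ and $(I-LR)L=0$.
\end{proof}

If $\mu$ is $(\J,p)$-singular and $\eta>0$, then there are disjoint Borel sets $S_1,S_2,\ldots$ such that
\begin{equation}\label{fullcover}
\textstyle\mu(\C^d\setminus\bigcup S_n)=0,\qquad\Delta_{(\diam S_n)}\in\J_0,\qquad\|(\diam S_n)\|_{\J,p}<\eta.
\end{equation}
Indeed, concatenate the families given by the definition for numbers $\epsilon_k$ with $\sum\epsilon_k^\gamma<\eta^\gamma$, and remove from each set its predecessors.

\begin{lemma}\label{construction}
Let $\Omega$ be nonatomic, let $\mu_\phi$ be $(\J,p)$-singular, and let $X=L^p(\Omega)$ carry the tuple $M_\phi$. For every $\epsilon>0$, there are a space $Z$, carrying a tuple that is diagonal with respect to a $1$-unconditional basis, and isomorphisms
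\[\Gamma_1:X\to Z,\qquad\Gamma_2:X\oplus X\to X,\]
such that $\|\Gamma_i^{\pm1}\|\le C(p)$, $\partial\Gamma_i\in\J_0$ and $\|\partial\Gamma_i\|_\J\le C\epsilon$. Here $C$ depends only on $p$, $d$ and $\J$.
\end{lemma}
\begin{proof}
Call an operator $V$ {\it good} if $\|V\|\le C(p)$, $\partial V\in\J_0$ and $\|\partial V\|_\J\le C\epsilon$. By (\ref{leibniz}), the sum and the product of two good operators are good, with new constants. So is the inverse of a good operator, provided its norm is at most $C(p)$.

{\it Step 1. Partitions.} Fix sets $O_1,O_2,\ldots$ that generate the $\sigma$-algebra of $\Omega$. We choose countable families $\mathcal P_1,\mathcal P_2,\ldots$, each consisting of disjoint sets of positive measure that cover almost all of $\Omega$, and we apply Lemma \ref{chain} to each of their members. We require the following.
\begin{enumerate}[(a)]
\item Each member of $\mathcal P_k$ lies in $O_k$ or in its complement.
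\item For $k\geq2$, each member of $\mathcal P_{k}$ lies in some $A^j\setminus A^{j+1}$ with $A\in\mathcal P_{k-1}$.
\item The diagonal operator on $l^p(\mathcal P_k)$ with entries $\delta_A$ is in $\J_0$ and has $\J$-norm at most $2^{-k}\epsilon$.
\end{enumerate}
To construct $\mathcal P_k$, start with a countable partition $B_1,B_2,\ldots$ that satisfies (a) and (b). Cut $B_i$ by the preimages of a family as in (\ref{fullcover}) with $\eta=\eta_i$, where $\sum\eta_i^\gamma\le(2^{-k}\epsilon)^\gamma$, and discard the null pieces.

Put $\mathcal P=\bigcup\mathcal P_k$. By (b), any two of the sets $A^j$, $A\in\mathcal P$, $j\ge0$, are nested or disjoint.

Fix $k$ and $j$, and let $|x_A|\le1_{A^j}$ for $A\in\mathcal P_k$. Consider the two tuples on $X$ given by
\begin{equation}\label{errors}
f\mapsto\sum_{A\in\mathcal P_k}\frac{\langle f,x_A\rangle}{\nu(A^j)}(\phi-\lambda_A)x_A,\qquad
f\mapsto\sum_{A\in\mathcal P_k}\frac{\langle f,(\phi-\lambda_A)x_A\rangle}{\nu(A^j)}x_A.
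\end{equation}
The sets $A^j$ in these sums are disjoint. So each coordinate is the product of a contraction $X\to l^p(\mathcal P_k)$, the diagonal operator with entries $3\cdot2^{-j/(2d)}\delta_A$, and a contraction $l^p(\mathcal P_k)\to X$. By (c), both tuples are in $\J_0$, with $\J$-norm at most
\begin{equation}\label{errorbound}
3\cdot2^{-j/(2d)}2^{-k}\epsilon.
\end{equation}
The $\gamma$th powers of these numbers are summable over $j$ and $k$.

{\it Step 2. The diagonal model.} Let $W$ be the space with $1$-unconditional basis $(e_{A,j}:A\in\mathcal P,\,j\ge0)$ and norm
\[\Big\|\sum c_{A,j}e_{A,j}\Big\|=\Big\|\Big(\sum|c_{A,j}|^21_{A^j}\Big)^{1/2}\Big\|_p.\]
It carries the tuple $De_{A,j}=\lambda_Ae_{A,j}$. Let $Z$ be the closed span of the $e_{A,0}$, with the restriction of $D$. The shift $Se_{A,j}=e_{A,j+1}$ is a contraction that commutes with $D$. Since $\av_{A^j}1_{A^{j+1}}=\frac12$, Lemma \ref{nested} gives $\|w\|\le C(p)\|Sw\|$. Hence $\Sigma(w,g)=Sw+g$ is an isomorphism from $W\oplus Z$ onto $W$ with $\|\Sigma^{\pm1}\|\le C(p)$ and $\partial\Sigma=0$.

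{\it Step 3. $X$ absorbs $Z$.} Enumerate the pairs $(A,j)$ by $n=1,2,\ldots$, and write $S_n=A^j$ and $e_n=e_{A,j}$. As $\Omega$ is nonatomic, we can choose successively real functions $h_n=h_{A,j}$ such that $|h_n|=1_{S_n}$ and $h_n$ has integral zero over each atom of the finite algebra generated by $h_1,\ldots,h_{n-1}$. These are martingale differences. Define $L:W\to X$ and $R:X\to W$ by
\[Le_n=h_n,\qquad Rf=\sum_n\frac{\langle f,h_n\rangle}{\nu(S_n)}e_n.\]
By (\ref{burkholder}), $\|L\|\le C(p)$. If $f_n$ is the $n$th martingale difference of $f$ for the filtration generated by the $h_n$, then the $n$th coefficient of $Rf$ is $\av_{S_n}(f_nh_n)$. So $\|R\|\le C(p)$ by Lemma \ref{nested} and (\ref{burkholder}). The $h_n$ are orthogonal, so $RL=I$.

Take $x_A=h_{A,j}$ in (\ref{errors}) and sum over $j$ and $k$. The first sum is $(\partial L)R$ and the second is $-L\,\partial R$. Since $\partial L=(\partial L)RL$ and $\partial R=RL\,\partial R$, the bound (\ref{errorbound}) shows that $L$ and $R$ are good. Lemma \ref{absorb} now gives a good isomorphism $U:X\oplus Z\to X$ with a good inverse.

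{\it Step 4. $Z$ absorbs $X$.} Let $E_k$ be the conditional expectation with respect to $\mathcal P_k$, and put $\phi^{(k)}=\sum_{A\in\mathcal P_k}\lambda_A1_A$. By (a), $E_k\to I$ strongly. Identify $Z$ with the space of all $g=(g_k)_{k\ge1}\in L^p(\Omega;l^2)$ such that $E_kg_k=g_k$ for all $k$. Then $(Dg)_k=\phi^{(k)}g_k$. In the formulas below, terms with index $0$ are zero. Define $V:X\oplus Z\to Z$ by
\[V(f,g)_k=(E_k-E_{k-1})f+g_{k-1}.\]
Its inverse is
\[V^{-1}h=\Big(\sum_{k\ge1}(h_k-E_{k-1}h_k),\ (E_kh_{k+1})_{k\ge1}\Big),\]
and $\|V^{\pm1}\|\le C(p)$ by (\ref{burkholder}) and (\ref{stein}). Put
\begin{gather*}
F_k=(\phi-\phi^{(k)})E_k,\qquad F'_k=E_k(\phi-\phi^{(k)}),\\
N_k=(\phi^{(k)}-\phi^{(k-1)})E_{k-1}=F_{k-1}-F_kE_{k-1},
\end{gather*}
where functions act by multiplication. The tuples $F_k$ and $F'_k$ are those of (\ref{errors}) with $j=0$ and $x_A=1_A$. Since $\phi^{(k)}$ commutes with $E_k$,
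\[\big((\partial V)(f,g)\big)_k=(F'_{k-1}-F'_k)f+N_k(g_{k-1}-f).\]
So the $k$th component of $\partial V$, which takes values in the $1$-complemented subspace $E_kX$ of $X$, is in $\J_0$ and has $\J$-norm at most $C2^{-k}\epsilon$. Summing over $k$, we find that $V$ is good.

Finally, take $\Gamma_1=VU^{-1}$ and $\Gamma_2=U(I\oplus\Gamma_1)$.
\end{proof}

We turn to the converse. The next lemma is a version for tuples of the Rosenblum argument in \cite[Lemma 3.2]{Boedihardjo}.

\begin{lemma}\label{local}
Let $Y$ be either $L^p(\Lambda)$ or a space with an unconditional basis, regarded as a space of functions on $\Lambda=\mathbb N$. Let $\psi:\Lambda\to\C^d$ be bounded and measurable. Suppose that $T:L^p(\Omega)\to Y$ is such that $M_\psi T-TM_\phi$ is compact. Then for every compact $F\subset\C^d$ and $\eta>0$, the operator $1_{\{\dist(\psi,F)\ge\eta\}}T1_{\{\phi\in F\}}$ is compact.
\end{lemma}
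\begin{proof}
Cover $F$ by finitely many balls of radius $\eta/2$ with centers in $F$. The operator is then a finite sum of operators $T_0=1_BT1_A$ such that, for some $i$ and some $c\in\C$, we have $|\phi_i-c|\le\eta/2$ on $A$ and $|\psi_i-c|\ge\eta$ on $B$. Let $a=(\phi_i-c)1_A$ and $b=(\psi_i-c)^{-1}1_B$. Then
\[T_0-bT_0a=b(\psi_iT-T\phi_i)1_A\]
is compact. Hence $T_0-b^kT_0a^k$ is compact for every $k$, while $\|b^kT_0a^k\|\le C2^{-k}$.
\end{proof}

For a function $g$ with values in a Hilbert space $H$, let $|g|$ be its pointwise norm.

\begin{lemma}\label{hull}
Let $p>2$ and let $T:L^p(\Omega)\to L^p(\Lambda;H)$ be an isomorphic embedding. For $f\in L^p(\Omega)$, let $\mathcal C(f)$ be the closed convex hull of $\{|Tg|^2:|g|=|f|\}$ in $L^{p/2}(\Lambda)$. Then $\mathcal C(f)$ is weakly closed and
\[\|h\|_{p/2}\asymp\|f\|_p^2,\qquad h\in\mathcal C(f),\]
with constants that depend only on $p$ and $T$.
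\end{lemma}
\begin{proof}
Closed convex sets are weakly closed. Let $h=\sum t_k|Tg_k|^2$ be a convex combination with $|g_k|=|f|$, and let $g=\sum\theta_k\sqrt{t_k}\,g_k$ with independent random signs $\theta_k$. The Khintchine--Kahane inequality, applied pointwise, gives $\mathbb E\|Tg\|^p\asymp\|h\|_{p/2}^{p/2}$ and $\mathbb E\|g\|^p\asymp\|f\|_p^p$.
\end{proof}

The next lemma is a weak form of a theorem of Dor \cite{Dor}.

\begin{lemma}\label{dor}
Let $p>2$. Suppose that $t_1,\ldots,t_m\in L^p(\Omega)$ satisfy $\|t_n\|_p\ge\delta>0$ and $\|(\sum|a_nt_n|^2)^{1/2}\|_p\le b\|a\|_p$ for all scalars $a_n$. Then there are functions $\omega_n\ge0$ with $\sum\omega_n\le1$ and
\[\int\omega_n|t_n|^p\ge c:=(\delta^p/b^2)^{p/(p-2)},\qquad1\le n\le m.\]
\end{lemma}
\begin{proof}
By H\"older's inequality,
\[\delta^p\|a\|_p^p\le\int\Big(\sum|a_nt_n|^2\Big)\max_n|a_nt_n|^{p-2}\le b^2\|a\|_p^2\,\big\|\max_n|a_nt_n|\big\|_p^{p-2}.\]
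So $\int\max_n\beta_n|t_n|^p\ge c\sum\beta_n$ whenever all $\beta_n\ge0$. The vectors $(\int\omega_n|t_n|^p)_n$, where $\omega_n\ge0$ and $\sum\omega_n\le1$, form a compact convex subset of $\mathbb R^m$. If this set missed $[c,\infty)^m$, a separating functional would give $\beta_n\ge0$ with $\int\max_n\beta_n|t_n|^p<c\sum\beta_n$.
\end{proof}

The use of weakly null sequences of signs in the following proof is modeled on \cite[Lemma 3.4]{Boedihardjo}.

\begin{lemma}\label{cover}
Let $p>2$. Suppose that $M_\phi=D+K$, where $K$ is compact and $D$ is diagonal with respect to a $\kappa$-unconditional basis $(u_n)$. Let $Q_N$ be the basis projection onto the closed span of $\{u_n:n>N\}$. Then for all $N\ge0$ and $\epsilon>0$, there are a finite family $(S_n)_{n\in J}$ of closed balls and contractions $L:l^p(J)\to L^p(\Omega)$ and $R_1,\ldots,R_d:L^p(\Omega)\to l^p(J)$ such that
\[\mu'_\phi\Big(\C^d\setminus\bigcup_{n\in J}S_n\Big)<\epsilon,\qquad\diam S_n\le C\sum_{i=1}^d(R_iK_iQ_NL)_{nn}\quad(n\in J).\]
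The constant $C$ depends only on $p$ and $\kappa$.
\end{lemma}
\begin{proof}
Assume that $\|u_n\|=1$. Let $v_n\in L^q(\Omega)$ be the biorthogonal functionals, so that $\|v_n\|\le\kappa$. Write $Du_n=\lambda_nu_n$ with $\lambda_n\in\C^d$. Put $\delta=1/(2\kappa)$ and
\[\rho_n=\inf\{\rho\ge0:\|u_n1_{\{|\phi-\lambda_n|>\rho\}}\|_p\le\delta\}.\]
Let $B_n$ be the closed ball with center $\lambda_n$ and radius $\rho_n$. Let $G_n=\phi^{-1}(B_n)$ and $t_n=u_n1_{\{|\phi-\lambda_n|\ge\rho_n\}}$. Then
\[\|u_n1_{\Omega\setminus G_n}\|_p\le\delta\le\|t_n\|_p.\]
Since $\int u_nv_n=1$, the first inequality gives $\int_{G_n}|u_nv_n|\ge\frac12$.

{\it Step 1. The map $Tf=(\langle f,v_n\rangle u_n1_{G_n})_n$ embeds $L^p(\Omega)$ into $L^p(\Omega;l^2)$.} By unconditionality and Khintchine's inequality,
\begin{equation}\label{square}
\Big\|\Big(\sum|\langle f,v_n\rangle u_n|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p,\quad
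\Big\|\Big(\sum|\langle u_n,g\rangle v_n|^2\Big)^{1/2}\Big\|_q\le C\|g\|_q.
\end{equation}
So $T$ is bounded. Moreover,
\[|\langle f,g\rangle|\le2\sum_n\int_{G_n}|\langle f,v_n\rangle u_n|\,|\langle u_n,g\rangle v_n|\le C\|Tf\|\,\|g\|_q,\]
and therefore $\|f\|_p\le C\|Tf\|$.

{\it Step 2. For every $N$, the balls $B_n$ with $n>N$ cover $\mu'_\phi$-almost every point.} Otherwise there is a compact set $F$ with $\mu'_\phi(F)>0$ that meets none of these balls. Let $A=\Omega'\cap\phi^{-1}(F)$, and choose orthogonal functions $f_k$ with $|f_k|=1_A$. Then $f_k\to0$ weakly. Passing to a subsequence, we may assume that $|Tf_k|^2$ converges weakly in $L^{p/2}(\Omega)$ to some $h$. By Lemma \ref{hull}, $h\neq0$.

Fix $\eta>0$. Let $P$ be the basis projection associated with those $n$ for which $n\le N$ or $\dist(\lambda_n,F)\ge\eta$. Lemma \ref{local}, applied to the identity map and $\psi(n)=\lambda_n$, shows that $\|Pf_k\|\to0$. For each remaining $n$, the ball $B_n$ misses $F$ and so $\rho_n<\eta$. Thus $T(I-P)f_k$ vanishes off the set $\{0<\dist(\phi,F)<2\eta\}$, and consequently so does $h$. As $\eta\to0$, these sets decrease to the empty set. Hence $h=0$, a contradiction.

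{\it Step 3. The cover.} By Step 2, finitely many balls $B_n$ with $n>N$ cover all but a set of $\mu'_\phi$-measure less than $\epsilon$. By the finite Vitali lemma, they have a disjoint subfamily $(B_n)_{n\in J}$ such that the concentric balls $S_n$ of radius $3\rho_n$, $n\in J$, cover their union. The sets $G_n$, $n\in J$, are disjoint, so Step 1 gives
\begin{equation}\label{upperp}
\Big\|\sum_{n\in J}a_nu_n\Big\|_p\le C_0\|a\|_p,
\end{equation}
where $C_0$ depends only on $p$ and $\kappa$. Put $La=C_0^{-1}\sum_{n\in J}a_nu_n$. Then $\|L\|\le1$ and $Q_NL=L$.

Since $|t_n|\le|u_n|$, the estimates (\ref{square}) and (\ref{upperp}) allow us to apply Lemma \ref{dor} to $(t_n)_{n\in J}$. Let $\omega_n$ and $c$ be as in that lemma, and define
\[(R_if)_n=\int f\,\omega_n|t_n|^{p-1}\,\overline{\operatorname{sgn}(K_iu_n)}.\]
Then $|(R_if)_n|\le\|\omega_nf\|_p$, so $\|R_i\|\le1$. Finally, $K_iu_n=(\phi_i-\lambda_{n,i})u_n$, and $|\phi-\lambda_n|\ge\rho_n$ wherever $t_n\ne0$. Hence
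\[C_0\sum_i(R_iK_iL)_{nn}=\int\omega_n|t_n|^p\sum_i|\phi_i-\lambda_{n,i}|\ge c\rho_n\ge\frac c6\diam S_n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that (iv) holds. Then $\mu'_\phi$ is also $(\J,p)$-singular. On the atomic part of $\Omega$, the tuple $M_\phi$ is already diagonal with respect to a $1$-unconditional basis. On $L^p(\Omega')$, Lemma \ref{construction} gives
\[M_\phi=\Gamma_1^{-1}D\Gamma_1-\Gamma_1^{-1}\partial\Gamma_1,\]
where $D$ is the diagonal tuple on $Z$. This proves (iii), which implies (i) and (ii).

Suppose that (i) or (ii) holds. If $p<2$, take adjoints, which replaces $p$ by $q$, the ideal $\J$ by $\J'$, and the basis by its dual basis. Thus we may assume that $p>2$. By (\ref{diagonal}), the balls of Lemma \ref{cover} satisfy
\[\|(\diam S_n)\|_{\J,p}\le C\|KQ_N\|_\J,\]
where $C$ depends only on $p,d,\kappa$ and $\J$. Under (ii), take $N=0$ and $\|K\|_\J$ small. Under (i), note that $Q_N^*\to0$ strongly, since $L^p$ is reflexive. So $\|KQ_N\|_\J\to0$ if $K$ has finite rank, and hence also if $K\in\J_0$. In both cases $\mu'_\phi$ is $(\J,p)$-singular. The measure $\mu_\phi-\mu'_\phi$ is purely atomic, so adding finitely many singletons to the cover gives (iv).
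\end{proof}

\section{Proofs of Corollary \ref{hausdorff} and Theorem \ref{plane}}
The facts in the next lemma are known; for the summing norms see \cite{Garling}. We write $\pi_r$ for the $r$-summing norm and recall that it decreases as $r$ increases.

\begin{lemma}\label{norms}
Let $\J$ and $s$ be as in Corollary \ref{hausdorff}. Then $\J$ satisfies (\ref{diagonal}), every operator on $L^p(\Omega)$ that is in $\J$ is in $\J_0$, and $\|a\|_{\J,p}\asymp\|a\|_s$ for finite sequences $a$.
\end{lemma}
\begin{proof}
(a) Let $T$ be $r$-summing. Pietsch's domination theorem \cite[Theorem 2.12]{Diestel} gives a finite measure $\sigma$ on the unit ball of $L^q$ with $\|Tf\|^r\le\int|\langle f,g\rangle|^r\,d\sigma(g)$. For the tail projections $Q_N$ of a basis we get $\pi_r(TQ_N)^r\le\int\|Q_N^*g\|^r\,d\sigma(g)\to0$. So $T\in\J_0$.

For finite sequences $a,b,c$, Khintchine's inequality gives
\begin{equation}\label{summing}
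\pi_1(\Delta_b:l^p\to l^2)\le C\|b\|_q,\qquad\|ac\|_p\le C\pi_r(\Delta_a)\,\|\Delta_c:l^2\to l^p\|.
\end{equation}
For the first estimate use the functionals $(\pm b_n)_n$, and for the second test $\Delta_a$ on the vectors $(\pm c_n)_n$. Let $p<2$, $a\ge0$ and $\|a\|_2=1$. Take $b=a^{2/q}$ and $c=a^{2/p-1}$. Then $a=bc$ and $\|b\|_q=\|ac\|_p=\|\Delta_c:l^2\to l^p\|=1$, so $\pi_r(\Delta_a)\asymp1$.

Let $p>2$. For $q\le r\le p$ we have $\pi_r(\Delta_a)=\|a\|_r$. The upper bound follows from $\|ax\|_p\le\|ax\|_r$, and the lower bound from testing on the unit vectors. By (\ref{summing}) with $c=1$, we also have $\pi_1(\Delta_a)\le C\|a\|_q$ and $\|a\|_p\le C\pi_r(\Delta_a)$. Monotonicity in $r$ settles the cases $r<q$ and $r>p$.

(b) The finite rank operators are dense by definition. Trace duality shows that the nuclear norm of $\Delta_a$ is $\|a\|_1$.

(c) The approximation numbers $a_n(\Delta_a)$ are the decreasing rearrangement of $|a|$, and the finite rank operators are dense in $\J$ \cite[Chapters 11 and 14]{Pietsch}. To check (\ref{diagonal}), we use Weyl's inequality for Banach spaces \cite[Section 2.a]{Konig}: the sum of the moduli of the eigenvalues of a finite rank operator is at most an absolute constant times the sum of its approximation numbers. If $T$ acts on $l^p_m$ and $|J|=k$, then $\sum_{n\in J}|T_{nn}|$ is the trace of $\Delta_\theta T$ for a diagonal contraction $\Delta_\theta$ of rank $k$. So this sum is at most $C\sum_{n\le k}a_n(T)$. Weak majorization now gives (\ref{diagonal}).
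\end{proof}

\begin{proof}[Proof of Corollary \ref{hausdorff}]
If $\mu_\phi$ is carried by a null set of the Hausdorff measure $\mathcal H^s$, then finite parts of covers of this set show that $\mu_\phi$ is $(\J,p)$-singular. Conversely, if $\mu_\phi$ is $(\J,p)$-singular, take the sets $\bigcup S_n$ in (\ref{fullcover}) for $\eta=1,\frac12,\frac13,\ldots$. Their intersection carries $\mu_\phi$ and is $\mathcal H^s$-null. Both steps use the norm equivalence in Lemma \ref{norms}, and the rest of that lemma allows us to apply Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Clearly (i) implies (ii). Suppose that $\Delta_a\in\J$ and $\sum|a_n|^2=\infty$. Let $S$ be a closed square that contains $\supp\mu$, and let $t>0$ be small. For $a_n\neq0$, let $\ell_n$ be the largest side length of a dyadic subsquare of $S$ that does not exceed $t|a_n|$. Then $\sum\ell_n^2=\infty$. Take finitely many $n$ for which $\sum\ell_n^2$ exceeds the area of $S$. In order of decreasing size, place closed dyadic squares with these sides in the part of $S$ that is still uncovered. They eventually cover $S$, and their diameters are at most $\sqrt2\,t|a_n|$. Letting $t\to0$, we see that $\mu$ is $(\J,p)$-singular. So (iii) implies (i).

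Now suppose that (ii) holds and (iii) fails. By the closed graph theorem, $\|a\|_2\le C\|a\|_{\J,p}$. By (\ref{diagonal}),
\begin{equation}\label{hs}
h(T):=\Big(\sum|T_{nn}|^2\Big)^{1/2}\le C\|T\|_\J,\qquad T:l^p_m\to l^p_m.
\end{equation}
Taking adjoints if necessary, we may assume that $p>2$. Let $Q_N$ be the tail projections of the basis in (ii). Let $\delta_N$ be the supremum of $h(RKQ_NL)$ over all $m$ and all contractions $L:l^p_m\to L^p(\mu)$ and $R:L^p(\mu)\to l^p_m$. We claim that $\delta_N\to0$.

Suppose that $\delta_N>2\delta>0$ for infinitely many $N$. Put $n_0=0$, and suppose that $n_{j-1}$ has been chosen. The operator $(I-Q_{n_{j-1}})K$ has finite rank, so $\|(I-Q_{n_{j-1}})KQ_N\|_\J\to0$ as $N\to\infty$. By (\ref{hs}), there are $N>n_{j-1}$ and contractions $R_j,L'_j$ with $h(R_jQ_{n_{j-1}}KQ_NL'_j)>\delta$. Put $L_j=Q_NL'_j$. If $n_j$ is large enough, then $P_j=Q_{n_{j-1}}-Q_{n_j}$ satisfies
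\[h(R_jP_jKP_jL_j)>\delta.\]
For $k\ge1$, put
\[L(x_1,\ldots,x_k)=\sum_{j\le k}P_jL_jx_j,\qquad Rf=(R_jP_jf)_{j\le k}.\]
The basis is unconditional and $L^p$ has type $2$ and cotype $p$. Hence $\|L\|\le Ck^{1/2-1/p}$ and $\|R\|\le C$. By (\ref{hs}),
\[\delta k^{1/2}\le h(RKL)\le Ck^{1/2-1/p}\|K\|_\J,\]
which is false for large $k$. This proves the claim.

Taking $m=1$ shows that $\|KQ_N\|\le\delta_N$, so $K$ is compact. By Lemma \ref{cover}, for every $N$, at least half of the unit square is covered by discs $S_n$ with $\sum(\diam S_n)^2\le C\delta_N^2$. This is impossible for large $N$.
\end{proof}

\section{Proof of Theorem \ref{main2}}
The first lemma goes back to Lindenstrauss and Pe{\l}czy\'nski \cite[Theorem 6.1]{LP}. We include a short proof based on Lemma \ref{hull}.

\begin{lemma}\label{nonembed}
If $p>2$, then $L^p[0,1]$ does not embed into $l^p(l^2)$.
\end{lemma}
\begin{proof}
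Suppose that $T$ is an embedding. For a finite union $A$ of dyadic intervals and large $k$, let $\beta_k(A)=\sum|T1_I|^2\in l^{p/2}$, where $I$ runs over the dyadic intervals of length $2^{-k}$ in $A$. This is the average of $|T\sum\pm1_I|^2$ over all signs, so it lies in $\mathcal C(1_A)$. Along a subsequence, $\beta_k(A)$ has a weak limit $\beta(A)$ for every $A$. The set function $\beta$ is nonnegative and finitely additive, and $\|\beta(A)\|_{p/2}\asymp|A|^{2/p}$ by Lemma \ref{hull}.

Fix $0<\theta<1$. Form a random set $A_k$ by selecting each dyadic interval of length $2^{-k}$ independently with probability $\theta$. Each coordinate of $\beta(A_k)$ has variance at most $C2^{-2k/p}$, and $0\le\beta(A_k)\le\beta([0,1])$. Hence $\|\beta(A_k)-\theta\beta([0,1])\|_{p/2}\to0$ in probability. Also $|A_k|\to\theta$ in probability. So $\theta^{2/p}\le C\theta$, which is false for small $\theta$.
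\end{proof}

Let $\tau$ be the measure on $\Lambda$, and let $\tau|_{\Lambda'}=\int\tau_z\,d\mu'_\psi(z)$ be the disintegration of its nonatomic part.

\begin{lemma}\label{invariants}
If $p>2$, then (i) implies (ii) in Theorem \ref{main2}.
\end{lemma}
\begin{proof}
Since $T^{-1}$ satisfies the same hypothesis as $T$, it suffices to prove one half of each assertion. Let $\lambda\notin\sigma_e(\psi)$, and choose $\eta>0$ such that $L^p(\{|\psi-\lambda|<2\eta\})$ is finite dimensional. By Lemma \ref{local}, $T1_{\{|\phi-\lambda|\le\eta\}}$ is compact. So $\lambda\notin\sigma_e(\phi)$.

Choose orthogonal functions $r_k$ on $\Omega'$ with values $\pm1$. Then $r_kf\to0$ weakly for every $f\in L^p(\Omega')$. By separability, after passing to a subsequence, the weak limit
\[B(f,g)=\lim_kT(r_kf)\overline{T(r_kg)}\in L^{p/2}(\Lambda)\]
exists for all $f,g\in L^p(\Omega')$. The map $B$ is bounded, sesquilinear and positive. Its values vanish on the atoms of $\Lambda$, since $T(r_kf)\to0$ weakly.

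If $f$ vanishes off $\{\phi\in E\}$, then $B(f,g)$ and $B(g,f)$ vanish off $\{\psi\in E\}$. For compact $E$ this follows from Lemma \ref{local}, and for Borel $E$ it follows by inner regularity and continuity. Splitting an arbitrary $f$ as $f_1+f_2$ with $f_1=f1_{\{\phi\in E\}}$, we obtain $B(f,f)1_{\{\psi\in E\}}=B(f_1,f_1)\in\mathcal C(f_1)$. By Lemma \ref{hull},
\begin{equation}\label{localnorm}
\int_{\Lambda'\cap\{\psi\in E\}}B(f,f)^{p/2}\,d\tau\asymp\int_{\Omega'\cap\{\phi\in E\}}|f|^p\,d\nu
\end{equation}
for all $f$ and all Borel sets $E$. Taking $f=1$ gives $\mu'_\phi\ll\mu'_\psi$. By symmetry, the two measures are equivalent. Let $w=d\mu'_\psi/d\mu'_\phi$.

Let $\mathcal V$ consist of the simple functions with values in $\mathbb Q(i)$ over a countable algebra that generates the Borel sets of $\Omega'$. It is countable and dense in every $L^p(\nu_z)$. Choose representatives of the functions $B(f,g)$, $f,g\in\mathcal V$, and set them equal to zero on a common null set, so that $B(\cdot,\cdot)(y)$ is a positive semidefinite Hermitian form on $\mathcal V$ for every $y\in\Lambda$. Let $H_y$ be the associated separable Hilbert space. By (\ref{localnorm}), for almost every $z$,
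\[w(z)\int\|f\|_{H_y}^p\,d\tau_z(y)\asymp\int|f|^p\,d\nu_z\qquad\text{for all }f\in\mathcal V.\]
Fix such a $z$. If $m_\psi(z)=\mathfrak c$, then $m_\phi(z)\le m_\psi(z)$. Otherwise $\tau_z$ is purely atomic. Then the last formula embeds $L^p(\nu_z)$ into an $l^p$-sum of $m_\psi(z)$ separable Hilbert spaces, with distortion at most a constant $C$ that does not depend on $z$.

If $m_\psi(z)=\aleph_0$, then $\nu_z$ is purely atomic by Lemma \ref{nonembed}, so $m_\phi(z)\le\aleph_0$. If $m_\psi(z)=n$ is finite, the $l^p$-sum is within Banach--Mazur distance $n^{1/2-1/p}$ of a Hilbert space. For every finite $m\le m_\phi(z)$, the space $L^p(\nu_z)$ contains $l^p_m$ isometrically, and the distance from $l^p_m$ to $l^2_m$ is $m^{1/2-1/p}$. Hence $m_\phi(z)\le C^{2p/(p-2)}n$.
\end{proof}

For tuples $T_1$ and $T_2$, write $T_1\sim_\J T_2$ if there are isomorphisms $\Gamma_n$ such that $\sup\|\Gamma_n^{\pm1}\|<\infty$, $T_2\Gamma_n-\Gamma_nT_1\in\J_0$ and $\|T_2\Gamma_n-\Gamma_nT_1\|_\J\to0$. By (\ref{leibniz}), this is an equivalence relation, and it respects finite direct sums. The next lemma is stronger than Theorem \ref{main2} requires.

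\begin{lemma}\label{nonatomic}
Let $\Omega$ and $\Lambda$ be nonatomic. Suppose that $\mu_\phi$ and $\mu_\psi$ are equivalent and $(\J,p)$-singular, and that $m_\phi\le Nm_\psi$ and $m_\psi\le Nm_\phi$ almost everywhere. Then $M_\phi\sim_\J M_\psi$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_\phi$. We use Rokhlin's theorem on measurable partitions \cite{Rokhlin}; see also \cite{Seid}. It provides Borel functions $w_0\ge0$ and $w_1\ge w_2\ge\ldots\ge0$ with sum $1$, and an isomorphism modulo null sets from $\Omega$ onto
\[(\C^d\times[0,1],\,w_0\mu\times dt)\ \sqcup\ \bigsqcup_{n\ge1}(\C^d,w_n\mu)\]
that turns $\phi$ into the coordinate $z$. Partition $\C^d$ into countably many Borel sets $E_k$ on each of which the set $\{n:w_n(z)>0\}$ is constant. After a change of density, $M_\phi$ becomes multiplication by $z$ on $\bigoplus_kL^p(E_k,\mu;X_k)$, where $X_k$ is isometric to $L^p(\nu_z)$ for almost every $z\in E_k$. Refining the partition, we can likewise represent $M_\psi$ on $\bigoplus_kL^p(E_k,\mu;Y_k)$.

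If $\mu(E_k)>0$, then $X_k$ is isometric to a $1$-complemented subspace of $Y_k^N$. When $m_\psi\le\aleph_0$ on $E_k$, this is a comparison of the dimensions of two $l^p$ spaces. When $m_\psi=\mathfrak c$, it holds because every separable $L^p$ space is isometric to a $1$-complemented subspace of $L^p[0,1]$. Therefore the direct sum $M_\psi^{(N)}$ of $N$ copies of $M_\psi$ is similar to $M_\phi\oplus T'$ for some tuple $T'$.

By Lemma \ref{construction}, $M_\phi\oplus M_\phi\sim_\J M_\phi$ and $M_\psi\oplus M_\psi\sim_\J M_\psi$. Hence
\[M_\psi\sim_\J M_\psi^{(N)}\sim_\J M_\phi\oplus T'\sim_\J M_\phi\oplus M_\phi\oplus T'\sim_\J M_\phi\oplus M_\psi.\]
By symmetry, $M_\phi\sim_\J M_\phi\oplus M_\psi$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Statement (i) for $p$ is equivalent to (i) for $q$, by taking adjoints. So (i) implies (ii) by Lemma \ref{invariants}.

Suppose that (ii) holds. Write $\sim$ for similarity modulo compact operators. Let $M'_\phi$ and $M'_\psi$ be the restrictions of $M_\phi$ and $M_\psi$ to $L^p(\Omega')$ and $L^p(\Lambda')$. Lemma \ref{nonatomic}, with $\J$ the compact operators, gives $M'_\phi\sim M'_\psi$. It remains to treat the atoms, which we do along the lines of \cite[Lemmas 3.6 and 3.7]{Boedihardjo}.

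Suppose that $\mu'_\phi\neq0$. Let $(\lambda_n)$ be a dense sequence in $\supp\mu'_\phi$ in which each term occurs infinitely often, and let $D_0$ be the diagonal tuple on $l^p$ with these entries. Choose sets $A'_n\subset\Omega'\cap\{|\phi-\lambda_n|\le2^{-n}\}$ with $0<\nu(A'_{n+1})\le\nu(A'_n)/3$. The sets $A_n=A'_n\setminus\bigcup_{k>n}A'_k$ are disjoint and have positive measure. Put
\[Le_n=\nu(A_n)^{-1/p}1_{A_n},\qquad(Rf)_n=\nu(A_n)^{-1/q}\int_{A_n}f.\]
Then $RL=I$, and $\partial L$ and $\partial R$ are compact. A permutation of the basis carries $D_0\oplus D_0$ to $D_0$. So $M'_\phi\oplus D_0\sim M'_\phi$ by Lemma \ref{absorb} and (\ref{leibniz}).

Consequently, whether or not $\mu'_\phi=0$, we have $M_\phi\sim M'_\phi\oplus D_\phi$, where $D_\phi$ is a diagonal tuple on $l^p$ whose entries have $\sigma_e(\phi)$ as their set of subsequential limits. In the same way, $M_\psi\sim M'_\psi\oplus D_\psi$. Match the entries of $D_\phi$ and $D_\psi$ by going back and forth. At step $k$, take the first unmatched entry $\lambda$ of one sequence, and pair it with an unmatched entry of the other at distance less than $\dist(\lambda,\sigma_e(\phi))+1/k$. This is possible because $\sigma_e(\phi)=\sigma_e(\psi)$. The distances tend to zero, so $D_\phi\sim D_\psi$, and (i) follows.
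\end{proof}

\section{Open problems}
Theorem \ref{main2} and Lemma \ref{nonatomic} classify symbols on nonatomic spaces up to similarity modulo $\J_0$ when their distributions are $(\J,p)$-singular. They do not cover the other distributions.

\begin{problem}
For which $\J$ and $\mu$ is the multiplicity function itself, and not only its order of magnitude, invariant under similarity modulo $\J_0$?
\end{problem}

The proof of Lemma \ref{cover} depends on unconditionality.

\begin{problem}
Let $p\neq2$ and let $\mu$ be Lebesgue measure on a square. Is some $2$-summing perturbation of $M_\mu$ diagonal with respect to a conditional Schauder basis for $L^p(\mu)$?
\end{problem}

\end{document}
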